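\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\begin{document}

\title{Universal Norms on Presented Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mittal and Paulsen showed that the algebra of a separating presentation $\{\|F_k\|<1\}$ of a domain yields the Schur--Agler algebra once its universal norm has been localized. They asked whether the universal norm is already local. We remove the separation hypothesis from their theorem, and prove that no localization is needed when the $F_k$ are scalar polynomials that generate the polynomial ring and the faces of the domain meet in complex general position. For such domains a supremum over all commuting tuples with $\|F_k(T)\|\le 1$ equals the supremum over diagonalizable matrices with $\|F_k(X)\|<1$. In general the answer is negative. Real transversality of the faces does not suffice, and there is a polynomially presented domain in $\bb C^4$ whose universal algebra is not even residually finite dimensional.
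\end{abstract}

\maketitle

\section{Introduction}

Let $G\subseteq\bb C^N$ be an open set defined by inequalities $\|F_k(z)\|<1$, where the $F_k$ are matrix-valued analytic functions. The algebra $\cl A$ generated by their entries carries two natural operator algebra norms. The {\em universal norm} $\|\cdot\|_u$ is a supremum over all representations in which the $F_k$ become contractions. The {\em Schur--Agler norm} $\|\cdot\|_{\cl R}$ uses only the representations that come from a commuting tuple with spectrum in $G$. The first is computed by finite algebraic factorizations, and the second by function theory on $G$.

The main theorem of Mittal and Paulsen \cite[Theorem~4.10]{MP} relates the two. If $\cl A$ separates points, then the algebra $H^\infty_{\cl R}(G)$ of analytic functions with finite Schur--Agler norm is the completion of $(\cl A,\|\cdot\|_u)$ under bounded pointwise limits, and it is a local, weak*-residually finite dimensional, dual operator algebra. Passing to pointwise limits might lower the norm. They ask whether $\|\cdot\|_u=\|\cdot\|_{\cl R}$ on $\cl A$, in particular for the presentation $\{z^2,z^3\}$ of the disk \cite[Remark~5.14]{MP}. They also ask whether $\|\cdot\|_{\cl R}$ is always a supremum over matrices \cite[Remark~4.11]{MP}.

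We first extend their theorem to arbitrary presentations and show that diagonalizable matrices always suffice for $\|\cdot\|_{\cl R}$ (Theorem~\ref{general}). This step is a short refinement of their argument. Our main result, Theorem~\ref{main}, concerns the universal norm. For polyhedra whose faces meet in complex general position, it shows that $(\cl A,\|\cdot\|_u)$ itself sits completely isometrically in $H^\infty_{\cl R}(G)$. No symmetry, convexity or topological condition is assumed. When general position fails only on finitely many peak sets, the theorem gives an exact formula for the universal norm.

One would like the same conclusion whenever $\overline G$ is the set on which all $\|F_k\|\le1$. We show that this is false, even for a polyhedron whose faces are transversal in the real sense (Example~\ref{realex}). With one column-valued $F_k$, the universal norm need not be a supremum over matrices of any kind (Theorem~\ref{notrfd}).

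The closest earlier results keep the spectrum inside $G$. Ambrozie and Timotin \cite{AT} and Ball and Bolotnikov \cite{BB} obtain realization formulas from the strict inequalities $\|F_k(T)\|<1$. For finitely many scalar polynomials, Agler, McCarthy and Young \cite[Theorems~4.5 and~6.1]{AMY} prove that the resulting norm equals $\|\cdot\|_{\cl R}$ and is a supremum over diagonalizable matrices; see also \cite{AMY2}. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} do work with the closed inequalities, but they assume that every solution is a norm limit of strict solutions. Under circular symmetry one can simply rescale a tuple, and much stronger approximation theorems are known in that case \cite{CD}.

We now fix the terminology, which follows \cite{MP}.

\begin{defn}
A {\bf presentation} on a nonempty open set $G\subseteq\bb C^N$ is a family $\cl R=\{F_k\}$ of matrix-valued analytic functions with $\|F_k(z)\|<1$ on $G$. Let $\cl A$ be the unital algebra generated by their entries. A unital homomorphism $\pi:\cl A\to B(\cl H)$ is {\bf admissible} if $\|\pi(F_k)\|\le1$ for all $k$. For $P\in M_n(\cl A)$ we put $\|P\|_u=\sup\|\pi(P)\|$, over all admissible $\pi$.

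Let $\cl Q(G)$ be the class of commuting $N$-tuples $T$ of Hilbert space operators with Taylor spectrum $\sigma(T)\subseteq G$ and $\|F_k(T)\|\le1$ for all $k$. Let $\cl D(G)$ consist of the simultaneously diagonalizable tuples of matrices $X\in\cl Q(G)$ with $\|F_k(X)\|<1$ for all $k$. For analytic $f:G\to M_n$ put
\[
\|f\|_{\cl R}=\sup_{T\in\cl Q(G)}\|f(T)\|,\qquad
\|f\|_{\cl D}=\sup_{X\in\cl D(G)}\|f(X)\|,
\]
and let $\|f\|_L$ be the infimum of the constants $C$ such that $f$ is the pointwise limit of a net $P_\lambda\in M_n(\cl A)$ with $\|P_\lambda\|_u\le C$.
\end{defn}

The scalar functions with $\|f\|_{\cl R}<\infty$ form $H^\infty_{\cl R}(G)$, and those with $\|f\|_L<\infty$ form the {\bf BPW completion} $\widetilde{\cl A}$. The algebra $\cl A$ is {\bf local} exactly when $\|\cdot\|_u=\|\cdot\|_L$ on every $M_n(\cl A)$ \cite[Section~1]{MP}. It is {\bf residually finite dimensional (RFD)} when admissible representations on finite dimensional spaces suffice to compute $\|\cdot\|_u$ on every $M_n(\cl A)$. Local algebras are RFD \cite[Corollary~3.5]{MP}.

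We use two further results. Taylor's functional calculus \cite{Ta} is a continuous homomorphism on the analytic functions on any open neighborhood of $\sigma(T)$, and it satisfies the spectral mapping theorem. By \cite[Theorem~4.5]{MP}, $\|P\|_u<1$ if and only if
\begin{equation}\label{factor}
P=C_1D_1\cdots C_lD_l,
\end{equation}
where the $C_j$ are scalar matrices of norm less than $1$ and each $D_j$ is block diagonal, with every block equal to $1$ or to some $F_k$.

\begin{defn}
A finite presentation is {\bf algebraic} if, for some polynomial $b$, we have $\cl A=\bb C[z_1,\dots,z_N,1/b]$ and $G=\{z\in U:\|F_k(z)\|<1\text{ for all }k\}$, where $U=\{b\ne0\}$. The case $b=1$ is allowed. We write
\[
K_t=\{z\in U:\|F_k(z)\|\le t\text{ for all }k\},\qquad K=K_1 .
\]
\end{defn}

In this situation $z_1,\dots,z_N$ and $1/b$ are polynomials in the entries of the $F_k$, so each $K_t$ is compact. Admissible representations correspond to the {\bf admissible tuples}: the commuting tuples $T$ with $b(T)$ invertible and all $\|F_k(T)\|\le1$. If $z\in\sigma(T)$, then the functional $f(T)\mapsto f(z)$, $f\in\cl A$, is contractive, hence completely contractive. Therefore
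\begin{equation}\label{spec}
\|F_k(z)\|\le\|F_k(T)\|\qquad(z\in\sigma(T)),
\end{equation}
and in particular $\sigma(T)\subseteq K$.

\section{Quantized Function Theory without Separation}

In this section the presentation may be infinite and need not separate points. Write $x\sim y$ if every function in $\cl A$ takes the same value at $x$ and $y$.

\begin{thm}\label{general}
For every presentation and every analytic $f:G\to M_n$,
\[
\|f\|_L=\|f\|_{\cl R}=\|f\|_{\cl D}.
\]
Hence $\widetilde{\cl A}=H^\infty_{\cl R}(G)$ completely isometrically, and this is a local, weak*-RFD, dual operator algebra of functions on $G/\!\sim$.
\end{thm}

\begin{proof}
Clearly $\|f\|_{\cl D}\le\|f\|_{\cl R}$. A net that is bounded in $\|\cdot\|_u$ is uniformly bounded on $G$, so if it converges pointwise, it converges locally uniformly. Continuity of the functional calculus gives $\|f\|_{\cl R}\le\|f\|_L$. It remains to show that $\|f\|_{\cl D}<C<\infty$ implies $\|f\|_L\le C$.

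Suppose that $x\sim y$. Let $E=\left(\begin{smallmatrix}1&s\\0&0\end{smallmatrix}\right)$ and $X=xE+y(I-E)$. Then $F_k(X)=F_k(x)\otimes I$, so $X\in\cl D(G)$ for every $s$. The off-diagonal entry of $f(X)$ is $s(f(x)-f(y))$. Hence $f(x)=f(y)$.

Let $Y\subseteq G$ be finite, let $y_1,\dots,y_r$ represent its equivalence classes, and let $I_Y$ be the ideal of functions in $\cl A$ that vanish on $Y$. By the previous paragraph, some $P\in M_n(\cl A)$ agrees with $f$ on $Y$. Represent $\cl A/I_Y$ unitally and completely isometrically on a Hilbert space $\cl H$ \cite{BRS}. There are then idempotents $E_i$ on $\cl H$, with sum $I$ and $E_iE_j=0$ for $i\neq j$, such that
\[
\|Q+M_n(I_Y)\|=\Big\|\sum_iQ(y_i)\otimes E_i\Big\|\qquad(Q\in M_n(\cl A)).
\]
Every finite subset of $\cl H$ lies in a finite dimensional subspace $\cl H_0$ that is invariant under the $E_i$. The tuple $X=\sum_iy_iE_i|_{\cl H_0}$ is diagonalizable, and $\|F_k(X)\|\le1$.

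Give $\cl H_0$ the norm $\|h\|_\varepsilon^2=\|h\|^2+\varepsilon\sum_i\|E_ih\|^2$. For a column $\xi\ne0$ of vectors in $\cl H_0$,
\[
\sum_i\|E_iF_k(X)\xi\|^2=\sum_i\|F_k(y_i)E_i\xi\|^2<\sum_i\|E_i\xi\|^2 .
\]
So $X\in\cl D(G)$ with respect to the new norm. Letting $\varepsilon\to0$ gives $\|f(X)\|\le\|f\|_{\cl D}$. As $\cl H_0$ was arbitrary, $\|P+M_n(I_Y)\|<C$. Thus there is $P_Y\in M_n(\cl A)$ with $\|P_Y\|_u<C$ and $P_Y=f$ on $Y$. The net $(P_Y)$ shows that $\|f\|_L\le C$.

The last assertion follows by applying \cite[Theorem~1.12, Corollary~2.5 and Theorem~3.4]{MP} to $\cl A$, regarded as an algebra of functions on $G/\!\sim$.
\end{proof}

So $\cl A$ is local if and only if $\|P\|_u\le\|P\|_{\cl R}$ for all matrices $P$ over $\cl A$. There are two general cases in which this is easy to prove.

\begin{prop}\label{homog}
Suppose that for each $k$ the entries of $F_k$ are homogeneous polynomials of one positive degree, and that $G$ is the set where all $\|F_k\|<1$. Then $\cl A$ is local.
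\end{prop}

\begin{proof}
For $|\mu|\le1$, composition with the endomorphism $Q\mapsto Q(\mu\,\cdot)$ of $\cl A$ preserves admissibility. Hence $\|Q(\mu\,\cdot)\|_u\le\|Q\|_u$, and by averaging the homogeneous parts satisfy $\|Q^{(j)}\|_u\le\|Q\|_u$. If $\|P\|_{\cl R}<1$, choose $P_\lambda\to P$ locally uniformly with $\|P_\lambda\|_u\le1$. For each $j$, $P_\lambda^{(j)}\to P^{(j)}$ in a finite dimensional space. Thus, for $0<r<1$,
\[
\|P_\lambda(r\,\cdot)-P(r\,\cdot)\|_u\le\sum_jr^j\|P_\lambda^{(j)}-P^{(j)}\|_u\longrightarrow0 .
\]
So $\|P(r\,\cdot)\|_u\le1$, and we let $r\to1$.
\end{proof}

\begin{prop}\label{levels}
Let $\{F_k\}$ be an algebraic presentation. For all but countably many $t>0$ such that $G_t=\{z\in U:\max_k\|F_k(z)\|<t\}$ is nonempty, the algebra of the presentation $\cl R_t=\{F_k/t\}$ of $G_t$ is local.
\end{prop}

\begin{proof}
Let $\mu_P(t)$ be the universal norm of $P$ for $\cl R_t$. It is finite and nondecreasing in $t$. By \eqref{spec}, $\mu_P(t-)\le\|P\|_{\cl R_t}\le\mu_P(t)$. Discard the discontinuities of $\mu_P$ for the countably many $P$ whose entries are combinations of the functions $z^\alpha b^{-j}$ with coefficients in $\bb Q(i)$. At any other $t$ the two norms agree on these $P$, and hence on all $P$.
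\end{proof}

\section{Local Algebras on Polyhedra}

Proposition~\ref{levels} says nothing about any particular domain. In this section we obtain a criterion that can be checked. Throughout, $\cl R=\{F_1,\dots,F_d\}$ is an algebraic presentation by {\em scalar} functions, and $F=(F_1,\dots,F_d)$. For $S\subseteq\{1,\dots,d\}$ we write $F_S=(F_k)_{k\in S}$.

\begin{defn}
An index $k$ is {\bf active} at $z\in K$ if $|F_k(z)|=1$. The point $z$ is {\bf degenerate} if the differentials $dF_k(z)$, with $k$ active, are linearly dependent over $\bb C$. We denote the set of degenerate points by $\Sigma$.
\end{defn}

Our plan is to write $P=\Phi\circ F$, with $\Phi$ in the Schur--Agler class of the polydisk, and to compare $P$ with $\Phi(\rho F)$. Away from $\Sigma$ the difference is pointwise $O(1-\rho)$, and passing from points to operators costs only a power of $\log(1/(1-\rho))$. The first lemma is a form of the realization theorems in \cite{AT,BB}.

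\begin{lemma}\label{extend}
If $P\in M_n(\cl A)$ and $\|P\|_{\cl R}<1$, then there is an analytic $\Phi:\bb D^d\to M_n$ such that $\Phi\circ F=P$ on $G$ and $\|\Phi(V)\|\le1$ for every commuting $d$-tuple $V$ of strict contractions.
\end{lemma}

\begin{proof}
By Theorem~\ref{general}, $P$ is the pointwise limit of a net with $\|P_\lambda\|_u<1$. Replace each $F_k$ by a variable $w_k$ in the factorization \eqref{factor} of $P_\lambda$. This gives a matrix polynomial $\Phi_\lambda$ that is contractive on commuting contractions and satisfies $\Phi_\lambda\circ F=P_\lambda$. Take for $\Phi$ the locally uniform limit of a subnet.
\end{proof}

Fix such $P$ and $\Phi$, and fix $\psi\in\cl A$ vanishing on $\Sigma$. For nonempty $S$ let
\begin{align*}
m_S(z)&=\min\Big\{\Big\|\sum_{k\in S}c_k\,dF_k(z)\Big\|:c\in\bb C^S,\ \|c\|=1\Big\},\\
\gamma_S(z)&=m_S(z)+\sum_{k\in S}\big|1-|F_k(z)|\big|+\sum_{k=1}^d\big(|F_k(z)|-1\big)^+ .
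\end{align*}
The function $\gamma_S$ is continuous and semialgebraic on the compact semialgebraic set $K_2$, and it vanishes only at points of $\Sigma$. By the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR}, some power of $|\psi|$ is at most a constant times $\gamma_S$ on $K_2$. Hence there are $c>0$ and an integer $L\geq1$ such that $\phi=c\psi^L$ satisfies
\begin{equation}\label{loj}
|\phi|\le\min\{1,\gamma_S\}\quad\text{on }K_2,\text{ for every nonempty }S .
\end{equation}

In the next two lemmas $0<\delta<1/8$ and $\rho=1-4\delta$. The letter $C$ denotes constants that may depend on $\cl R$, $\phi$ and $P$, but not on $\delta$ or on the point or tuple considered. Since $\rho(1+2\delta)<1$, the function
\[
e_\delta=\Phi(\rho F)-P
\]
is analytic near $K_{1+2\delta}$.

\begin{lemma}\label{point}
On $K_{1+2\delta}$ we have $|\phi|^2\|e_\delta\|\le C\delta$.
\end{lemma}

\begin{proof}
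Fix $z\in K_{1+2\delta}$ and put $\eta=|\phi(z)|\le1$. Since $\|e_\delta(z)\|\le C$, we may assume that $\eta^2\ge C_0\delta$, where $C_0\ge8d$ is a large constant to be chosen. The constants $C$ below do not depend on $C_0$. Let
\[
S=\{k:|F_k(z)|>1-\eta/(4d)\}.
\]
We first find $z'\in U$ with
\begin{equation}\label{zprime}
F_S(z')=\rho F_S(z),\qquad\|z'-z\|\le C\delta/\eta .
\end{equation}

If $S$ is empty, take $z'=z$. Otherwise, since $2\delta\le\eta/(4d)$, inequality \eqref{loj} gives $m_S(z)\ge\eta/2$. So the derivative $F_S'(z)$ has a right inverse $R$ with $\|R\|\le2/\eta$. On the ball $\|v\|\le16\sqrt d\,\delta$ in $\bb C^S$ consider
\[
\Theta(v)=v+\rho F_S(z)-F_S(z+Rv).
\]
There $\|Rv\|\le C\delta/\eta\le C/C_0$, so for large $C_0$ the point $z+Rv$ stays in a fixed compact neighborhood of $K_2$ in $U$. We have $\|\Theta(0)\|\le8\sqrt d\,\delta$ and
\[
\|\Theta'(v)\|=\|(F_S'(z)-F_S'(z+Rv))R\|\le C\delta/\eta^2\le1/2
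\]
for large $C_0$. Thus $\Theta$ has a fixed point $v$, and $z'=z+Rv$ satisfies \eqref{zprime}.

For $k\in S$ we have $|F_k(z')|=\rho|F_k(z)|<1$. For $k\notin S$ and large $C_0$,
\[
|F_k(z')-\rho F_k(z)|\le C\delta/\eta\le\eta/(8d).
\]
Hence $z'\in G$. Along the segment from $\rho F(z)$ to $F(z')$ only the coordinates $k\notin S$ move, and they have modulus at most $1-\eta/(8d)$. Cauchy's estimate bounds the corresponding partial derivatives of $\Phi$ by $8d/\eta$. Since $\Phi(F(z'))=P(z')$,
\[
\|e_\delta(z)\|\le\|\Phi(\rho F(z))-\Phi(F(z'))\|+\|P(z')-P(z)\|\le C\delta/\eta^2 .\qedhere
\]
\end{proof}

We recall Weil's formula \cite{We,So}. Choose $h_{kj}\in\cl A\otimes\cl A$ with
\[
F_k(\zeta)-F_k(z)=\sum_{j=1}^Nh_{kj}(\zeta,z)(\zeta_j-z_j),
\]
and for $|S|=N$ put $\Delta_S=\det(h_{kj})_{k\in S,\,1\le j\le N}$. Suppose that $t_1,\dots,t_d>0$ are such that $(t_k^2)_{k\in S}$ is a regular value of $(|F_k|^2)_{k\in S}$ for every $S$. Let $\Pi=\{z\in U:|F_k(z)|<t_k\text{ for all }k\}$, and let
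\[
\sigma_S=\{\zeta\in\overline\Pi:|F_k(\zeta)|=t_k\text{ for }k\in S\},
\]
suitably oriented. If $v$ is analytic near $\overline\Pi$, then for $z\in\Pi$,
\begin{equation}\label{weil}
v(z)=\frac1{(2\pi i)^N}\sum_{|S|=N}\int_{\sigma_S}
\frac{v(\zeta)\,\Delta_S(\zeta,z)}{\prod_{k\in S}(F_k(\zeta)-F_k(z))}\,d\zeta_1\wedge\dots\wedge d\zeta_N .
\end{equation}

For the polydisk, polylogarithmic bounds in von Neumann's inequality are proved in \cite{Ha}. The next lemma is an analogue for polyhedra. Splitting the Cauchy kernel into two square roots is Landau's device for estimating partial sums of bounded power series.

\begin{lemma}\label{logloss}
If $g$ is an $M_n$-valued function analytic near $K_{1+2\delta}$ and $T$ is admissible, then
\[
\|(\phi^{2N}g)(T)\|\le C\,(\log1/\delta)^N\sup_{K_{1+2\delta}}\|g\| .
\]
\end{lemma}

\begin{proof}
We first choose $t\in(1+\delta,1+2\delta)^d$. By Sard's theorem, almost every $t$ satisfies the hypothesis of \eqref{weil}. For $|S|=N$, the coarea formula for the Lipschitz map $(|F_k|)_{k\in S}$ on $K_2$ shows that the mean over $t$ of the $N$-dimensional Hausdorff measure of $\sigma_S$ is at most $C\delta^{-N}$. So we can choose $t$ for which \eqref{weil} holds and
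\begin{equation}\label{vol}
\int_{\sigma_S}|d\zeta|\le C\delta^{-N}\qquad(|S|=N),
\end{equation}
where $|d\zeta|$ is the total variation of $d\zeta_1\wedge\dots\wedge d\zeta_N$ on $\sigma_S$.

Fix $S$ with $|S|=N$. On the torus $\bb T_S=\{w\in\bb C^S:|w_k|=t_k\}$, with its product arc length measure $|dw|$, define
\[
B_S(w)=\prod_{k\in S}\big(I-F_k(T)/w_k\big)^{-1/2}
\]
by the binomial series. The $j$-th Taylor coefficient of $(1-s)^{-1/2}$ is positive and at most $(j+1)^{-1/2}$, and the $F_k(T)$ are commuting contractions. Hence $\|B_S(w)\|^2\le C\delta^{-N}$, and Parseval's identity gives, for a unit vector $x$,
\begin{equation}\label{parseval}
\int_{\bb T_S}\|B_S(w)x\|^2\,|dw|\le C\prod_{k\in S}\sum_{j\ge0}\frac{t_k^{-2j}}{j+1}\le C(\log1/\delta)^N .
\end{equation}

Let $J_S$ be the Jacobian determinant of $F_S$, so that $m_S^N\le|J_S|$. On $\sigma_S$, inequality \eqref{loj} gives $|\phi|\le\min\{1,m_S+4d\delta\}$. Considering separately the cases $m_S\ge\delta$ and $m_S<\delta$, we obtain
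\[
|\phi|^{2N}\le C\big(|J_S|+\delta^{2N}\big)\quad\text{on }\sigma_S .
\]
The measure $|J_S|\,|d\zeta|$ is the pullback of $|dw|$ under $F_S:\sigma_S\to\bb T_S$. By B\'ezout's theorem, the number of solutions of $F_S(\zeta)=w$ with $J_S(\zeta)\ne0$ is bounded independently of $w$. A change of variables, together with \eqref{vol} and \eqref{parseval}, now yields
\begin{equation}\label{square}
\begin{split}
\int_{\sigma_S}|\phi|^{2N}\|B_S(F_S(\zeta))x\|^2\,|d\zeta|
&\le C(\log1/\delta)^N+C\delta^{2N}\delta^{-N}\delta^{-N}\\
&\le C(\log1/\delta)^N .
\end{split}
\end{equation}
The same estimate holds with $B_S^*$ in place of $B_S$.

Since $\sigma(T)\subseteq K\subseteq\Pi$, and the integrals in \eqref{weil} converge locally uniformly in $z$, we may substitute $T$ for $z$, with $v=\phi^{2N}g$. The kernel becomes
\[
\Big(\prod_{k\in S}F_k(\zeta)\Big)^{-1}B_S(F_S(\zeta))\,\Delta_S(\zeta,T)\,B_S(F_S(\zeta)),
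\]
because all the operators commute. As $\Delta_S\in\cl A\otimes\cl A$, the norm of $\Delta_S(\zeta,T)$ is bounded uniformly for $\zeta\in K_2$ and admissible $T$. So for unit vectors $x,y\in\cl H^n$, the quantity $|\langle v(T)x,y\rangle|$ is at most
\[
C\sup_{K_{1+2\delta}}\|g\|\sum_{|S|=N}\int_{\sigma_S}|\phi|^{2N}\,\|B_S(F_S(\zeta))x\|\,\|B_S(F_S(\zeta))^*y\|\,|d\zeta| ,
\]
where $B_S$ acts on each coordinate. Apply the Cauchy--Schwarz inequality and \eqref{square}.
\end{proof}

\begin{prop}\label{dense}
Let $\psi\in\cl A$ vanish on $\Sigma$, and let $T$ be an admissible tuple such that $\psi(T)$ has dense range. Then $\|P(T)\|\le\|P\|_{\cl R}$ for every $n$ and every $P\in M_n(\cl A)$.
\end{prop}

\begin{proof}
By scaling, it is enough to show that $\|P\|_{\cl R}<1$ implies $\|P(T)\|\le1$. Apply Lemma~\ref{logloss} to $g=\phi^2e_\delta$ and use Lemma~\ref{point}:
\begin{equation}\label{rate}
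\big\|\big(\Phi(\rho F(T))-P(T)\big)\,\phi(T)^{2N+2}\big\|\le C\delta(\log1/\delta)^N .
\end{equation}
The operators $\Phi(\rho F(T))$ are contractions, and $\phi(T)^{2N+2}$ has dense range. So they converge strongly to $P(T)$ as $\delta\to0$.
\end{proof}

To remove the hypothesis on $\psi(T)$ we use a classical fact about fixed vectors.

\begin{lemma}\label{fixed}
Let $V$ be a contraction that commutes with a tuple $T$. Then $\ker(I-V)$ reduces $T$, and on its orthogonal complement $I-V$ is injective and has dense range.
\end{lemma}

\begin{proof}
For a contraction, $\ker(I-V)=\ker(I-V^*)$. The left side is invariant under $T$, and the right side under $T^*$.
\end{proof}

For $\chi\in\cl A$, let $\|P\|_\chi$ be the supremum of $\|P(T)\|$ over the admissible tuples with $\chi(T)=I$, or $0$ if there are none.

\begin{thm}\label{main}
Let $G$ have an algebraic presentation by scalar functions, and let $P\in M_n(\cl A)$.
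\begin{itemize}
\item[(i)] If there are no degenerate points, then
\[
\|P\|_u=\|P\|_{\cl R}=\|P\|_{\cl D}.
\]
Thus $\cl A$ is local and RFD, and its inclusion in $H^\infty_{\cl R}(G)$ is a complete isometry.
\item[(ii)] More generally, suppose that $\chi_1,\dots,\chi_m\in\cl A$ satisfy $\|\chi_j\|_u\le1$, and that at each degenerate point some $\chi_j$ equals $1$. Then
\[
\|P\|_u=\max\big\{\|P\|_{\cl D},\|P\|_{\chi_1},\dots,\|P\|_{\chi_m}\big\}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Part (i) is the case $m=0$ of (ii), and in (ii) the right side is clearly at most the left. Let $T$ be admissible. Applying Lemma~\ref{fixed} successively to $\chi_1(T),\dots,\chi_m(T)$, we write $T$ as an orthogonal sum $T^0\oplus T^1\oplus\dots\oplus T^m$ of admissible tuples, where $\chi_j(T^j)=I$ and each $I-\chi_j(T^0)$ is injective. By the same lemma, each $I-\chi_j(T^0)$ has dense range. The function $\psi=\prod_j(1-\chi_j)$ vanishes on $\Sigma$, and $\psi(T^0)$ has dense range. Proposition~\ref{dense} and Theorem~\ref{general} give $\|P(T^0)\|\le\|P\|_{\cl D}$, while $\|P(T^j)\|\le\|P\|_{\chi_j}$ for $j\ge1$.
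\end{proof}

In case (i) we may take $\phi$ constant, so \eqref{rate} shows that $\Phi(\rho F(T))\to P(T)$ in norm, uniformly over all admissible $T$. Also, every $P$ with $\|P\|_{\cl R}<1$ then has a finite factorization \eqref{factor}.

Call a degenerate point $a$ a {\bf corner} if the differentials of the functions active at $a$ span $(\bb C^N)^*$, and $a$ is the only point of $K$ at which these functions take their values at $a$.

\begin{cor}\label{corners}
Let $G$ have an algebraic presentation by scalar functions, with $\Sigma$ finite.
\begin{itemize}
\item[(i)] If $N=1$, then $\cl A$ is RFD.
\item[(ii)] If every degenerate point is a corner, then $\cl A$ is local if and only if $K=\overline G$.
\end{itemize}
\end{cor}

\begin{proof}
For $a\in\Sigma$, let $\chi_a$ be the average of $\overline{F_k(a)}F_k$ over the indices active at $a$. Theorem~\ref{main}(ii) applies to these functions. If $T$ is admissible and $\chi_a(T)=I$, then strict convexity of the Hilbert space norm gives $F_k(T)=F_k(a)I$ for every active $k$.

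When $N=1$, an active $F_k$ is a nonconstant rational function, so such a $T$ is annihilated by a nonzero polynomial. Every finite set of vectors then lies in a finite dimensional invariant subspace, on which $T$ is admissible. This proves (i).

If $a$ is a corner, then $\sigma(T)=\{a\}$. Near $a$, each $z_j-a_j$ is a combination of the active $F_k-F_k(a)$ with analytic coefficients. Hence $T=aI$ and $\|P\|_{\chi_a}=\|P(a)\|$. This is at most $\|P\|_{\cl D}$ if $a\in\overline G$, so $K=\overline G$ implies that $\cl A$ is local.

Conversely, nondegenerate points of $K$ lie in $\overline G$, by the implicit function theorem. So a point $a\in K\setminus\overline G$ is isolated in $K$. The norm completion of $\cl A$ has maximal ideal space $K$. By Shilov's idempotent theorem it contains an idempotent equal to $1$ at $a$ and to $0$ elsewhere. This element has universal norm at least $1$ and vanishes on $\cl D(G)$, so $\cl A$ is not local.
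\end{proof}

\section{An Algebra that is not Residually Finite Dimensional}

The universal norm can exceed the Schur--Agler norm because the presentation may imply an inequality inside $G$ that disappears on a face. The following lemma produces such an inequality.

\begin{lemma}\label{hidden}
Let $W$ and $Y$ be commuting matrices, with $W$ invertible and $\sigma(Y)\subseteq\bb D$. If both $V_\pm=I-W(I\pm Y)^2$ are contractions, then $\|Y\|\le1$.
\end{lemma}

\begin{proof}
On $\{\operatorname{Re}v_+<1,\ \operatorname{Re}v_-<1\}$, the function $q=\sqrt{1-v_+}/\sqrt{1-v_-}$, defined with principal branches, has positive real part. So $\Psi=(q-1)/(q+1)$ is analytic there and $|\Psi|<1$. The eigenvalues of $V_\pm$ lie in $\overline{\bb D}\setminus\{1\}$. And\^o's inequality \cite{An} gives $\|\Psi(rV_+,rV_-)\|\le1$ for $r<1$, and hence $\|\Psi(V_+,V_-)\|\le1$.

Near a joint eigenvalue of $(W,Y)$, substitute $v_\pm=1-w(1\pm y)^2$. Then $q$ and $(1+y)/(1-y)$ have the same square and positive real parts, so they are equal. Therefore $\Psi(V_+,V_-)=Y$.
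\end{proof}

Next we need a face on which operators behave differently from matrices. The variety that we use occurs in \cite{APRSS}, where it is shown that $1-16z_1z_2z_3z_4$ is not cyclic in the Drury--Arveson space. We give a direct construction, based on the transience of a random walk on $\bb Z^3$.

\begin{lemma}\label{walk}
Consider commuting $4$-tuples satisfying
\begin{equation}\label{face}
T_1T_2T_3T_4=I,\qquad\sum_{j=1}^4T_j^*T_j\le4I .
\end{equation}
Every solution in matrices consists of unitaries. On an infinite dimensional space there is a solution with $\|T_1^m\|\ge cm^{1/4}$ for all $m\geq1$, where $c>0$.
\end{lemma}

\begin{proof}
For $n\times n$ matrices, the $4n$ squared singular values of $T_1,\dots,T_4$ have product $1$ and mean at most $1$. So they all equal $1$.

Let $\Gamma=\bb Z^4/\bb Z(1,1,1,1)$. Write $[\alpha]$ for the class of $\alpha$, and $e_1,\dots,e_4$ for the classes of the basis vectors. Define
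\[
\omega(\gamma)=\sum_{\alpha\in\bb Z_+^4,\ \gamma+[\alpha]=0}4^{-|\alpha|}\,\frac{|\alpha|!}{\alpha!}\qquad(\gamma\in\Gamma).
\]
The sum is nonempty and contains at most one $\alpha$ of each length $l$. By Stirling's formula, that term is at most $C(l+1)^{-3/2}$. Hence $0<\omega<\infty$. Moreover $\omega(0)\ge1$, and $\omega(-me_1)\le2Cm^{-1/2}$ because only lengths $l\ge m$ occur. Pascal's rule gives
\[
\frac14\sum_j\omega(\gamma+e_j)=\omega(\gamma)-1_{\{0\}}(\gamma)\le\omega(\gamma).
\]
Take a Hilbert space with an orthogonal basis $(x_\gamma)_{\gamma\in\Gamma}$ such that $\|x_\gamma\|^2=\omega(\gamma)$, and let $T_jx_\gamma=x_{\gamma+e_j}$. These operators commute and satisfy \eqref{face}, and $\|T_1^m\|^2\ge\omega(0)/\omega(-me_1)$.
\end{proof}

\begin{thm}\label{notrfd}
For every $M>0$ there is a bounded, connected open set $G\subseteq\bb C^4$, presented by one column of polynomials and three scalar polynomials, such that $\cl A=\bb C[z_1,\dots,z_4]$, $K=\overline G$, and some monomial $p$ satisfies
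\[
\|p\|_u>M\sup\{\|p(X)\|:X\text{ an admissible tuple of matrices}\}.
\]
In particular, for $M\ge1$, the algebra $\cl A$ is neither RFD nor local.
\end{thm}

\begin{proof}
With $c$ as in Lemma~\ref{walk}, choose $m$ so that $cm^{1/4}>8M$. Put
\[
p=z_1^m,\qquad g=p/8,\qquad w=1-z_1z_2z_3z_4 .
\]
If $\|z\|\le2$ and $w=0$, then all $|z_j|=1$. By compactness there is $\varepsilon\in(0,1/4)$ such that $|g|\le1/4$ whenever $\|z\|\le2$ and $|w|\le\varepsilon$. Let $G$ be presented by
\[
F_0=\tfrac12(z_1,z_2,z_3,z_4)^t,\qquad F_1=w/\varepsilon,\qquad F_\pm=1-w(1\pm g)^2 .
\]

The infinite dimensional tuple $T$ of Lemma~\ref{walk} has $w(T)=0$, so it is admissible. Hence $\|p\|_u>8M$.

Let $X$ be an admissible tuple of matrices. Its joint eigenvalues lie in $K$, so $\sigma(g(X))\subseteq\bb D$ and $\ker w(X)=\ker(I-F_+(X))$. By Lemma~\ref{fixed} this subspace reduces $X$. On it $X$ satisfies \eqref{face}, so $p(X)$ is unitary there. On the orthogonal complement $w(X)$ is invertible, and Lemma~\ref{hidden} gives $\|g(X)\|\le1$ there. Hence $\|p(X)\|\le8$.

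It remains to check the geometry. On $K$ all the $z_j$ are nonzero, so we may use $z'=(z_1,z_2,z_3)$ and $w$ as coordinates. In them, the condition $\|z\|<2$ reads
\[
|1-w|<\tau(z'):=|z_1z_2z_3|\,(4-\|z'\|^2)^{1/2}.
\]
The function $\log\tau$ is concave in $(|z_1|^2,|z_2|^2,|z_3|^2)$ and has maximum $0$. Therefore $\Omega=\{\tau>1-\varepsilon\}$ is connected and has closure $\{\tau\ge1-\varepsilon\}$. The set $G$ lies over $\Omega$.

If $z'\in\Omega$, then the point with $w=\varepsilon$ has $\|z\|<2$, so $|g|\le1/4$. Thus $\operatorname{Re}(1\pm g)^2\ge7/16$ and $|1\pm g|^4<5/2$, which gives $|F_\pm|<1$ for real $w\in(0,1/4)$. The fiber of $G$ over $z'$ is therefore an intersection of four open disks, and it contains the interval $(1-\tau(z'),\varepsilon)$. An open set with convex, nonempty fibers over a connected base is connected, so $G$ is connected.

Over $z'\in\Omega$, the fiber of $K$ is the intersection of the corresponding closed disks, which is the closure of the fiber of $G$. Any other point of $K$ has $\tau(z')=1-\varepsilon$ and $w=\varepsilon$, and is a limit of points of the intervals just found. Hence $K=\overline G$.
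\end{proof}

\section{Examples and Applications}

\begin{ex}
The presentation $\{z^2,z^3\}$ of the disk satisfies the hypothesis of Proposition~\ref{homog}. So for all polynomials $q$ and $r$, the supremum of $\|q(A)+Br(A)\|$ over commuting contractions with $A^3=B^2$ equals the supremum of $\|q(X^2)+X^3r(X^2)\|$ over diagonalizable matrices with $\|X^2\|<1$ and $\|X^3\|<1$. This answers the specific question in \cite[Remark~5.14]{MP}.
\end{ex}

\begin{ex}
Let $q$ be a polynomial such that $|q|\ne1$ on the unit circle and at the critical points of $q$. Present
\[
G=\{(z,w):|z|<1,\ |w^2-q(z)|<1\}
\]
by $z$, $w^2-q(z)$ and $w/M$, where $M^2>1+\max_{\overline{\bb D}}|q|$. The last function is never active. At a degenerate point we would have $w=0$ and $|q(z)|=1$, with $|z|=1$ or $q'(z)=0$. So $\Sigma$ is empty, and Theorem~\ref{main}(i) applies.
\end{ex}

\begin{ex}
Let $F_1=z$, and let $F_2,\dots,F_d$ be M\"obius maps such that the circles $\{|F_k|=1\}$ are distinct and $G$ is nonempty. Then $G$ is an intersection of disks in the Riemann sphere, as in \cite{BPWW}, and the presentation is algebraic. The degenerate points are the points of $K$ that lie on two of the circles. There are finitely many, and all are corners. By Corollary~\ref{corners}, $\cl A$ is always RFD, and it is local exactly when $K$ has no isolated points.
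\end{ex}

\begin{ex}\label{realex}
Linear independence over $\bb C$ cannot be replaced by real transversality in Theorem~\ref{main}(i). Fix $M>8$, let $g=(z+2i)/8$, and consider on $\bb C^2$
\[
F_1=z^2,\qquad F_2=z/M,\qquad F_\pm=1-w(1\pm g)^2 .
\]
The algebra $\cl A$ contains $z$, $wg$ and $w(1+g^2)$, so it is $\bb C[z,w]$. On $K$ the function $F_2$ is never active, $|g|\le3/8$, and $\operatorname{Im}g\ge1/8$. For fixed $z$, the circles $\{|F_\pm|=1\}$ pass through $w=0$ and have centers $(1\pm g)^{-2}$. The ratio of these centers is not real, so the circles cross transversally. Since $F_1$ does not involve $w$, the real gradients of the active $|F_k|$ are linearly independent at every point of $K$. Thus $K=\overline G$, and $G$ is connected, with a lens as its fiber over each $z\in\bb D$.

If $X\in\cl D(G)$, then $w(X)$ is invertible, so $\|g(X)\|\le1$ by Lemma~\ref{hidden}. Hence $\|g\|_{\cl R}\le1$ by Theorem~\ref{general}. On the other hand, the pair
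\[
T=\left(\begin{pmatrix}0&M\\0&0\end{pmatrix},\ 0\right)
\]
is admissible, so $\|g\|_u\ge M/8>1$. Therefore $\cl A$ is not local.
\end{ex}

\begin{remark}
The approximation hypothesis of \cite{GKVW} implies that $\|\cdot\|_u=\|\cdot\|_{\cl R}$. Theorem~\ref{main}(i) gives this equality from a condition on the differentials of the $F_k$ alone. Example~\ref{realex} shows that the hypothesis can fail when $K=\overline G$ and the faces are transversal. In Theorem~\ref{notrfd} it fails so badly that matrices do not determine the norm, even when their eigenvalues may lie on the boundary.
\end{remark}

\begin{remark}
We have not characterized the local presentations completely. Theorem~\ref{notrfd} uses a column, and we do not know whether every algebraic presentation by scalar functions gives an RFD algebra. Nor do we know whether Theorem~\ref{main}(i) has an analogue for matrix-valued $F_k$. Our proof of Lemma~\ref{logloss} needs each $F_k(T)$ to be a single contraction.
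\end{remark}

\end{document}
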